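\documentclass[10pt]{article}

\begin{document}
\title{A Mass Ratio Limit on Electronic Enhancements in
Metallic Gravitational Wave Antennae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross section of a resonant gravitational wave antenna is customarily
computed from classical elasticity. It has been argued that the electrons
of a metal raise it by four orders of magnitude. We bound each resonance
separately for the full Coulomb Hamiltonian of electrons and nuclei, with
no adiabatic, harmonic or weak electron-phonon coupling approximation.
Apart from an explicit remainder, the exact strength exceeds the elastic
value for the same mode shape by at most the ratio of the atomic mass to
the nuclear mass. For Aluminum this ratio is $1.00026$. By comparison, the
known inertia sum rule permits a factor which grows as the fourth power of
the mode number. The remainder contains a static electric polarizability,
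which we bound from the stability of matter for all but a small set of
values of a stray field. It is negligible for laboratory antennae.
\end{abstract}

\section{Introduction}

A resonant antenna responds to a gravitational wave by ringing in its
acoustic modes. In the standard theory\cite{Weber,Maggiore} the conversion
of a graviton $g$ into a phonon $\phi$,
\begin{equation}
g\to \phi ,
\end{equation}
is computed by letting the tidal force act on an elastic continuum. In a
metal the graviton also couples to the electrons, so that the phonon may
be reached through an electron-hole loop,
\begin{equation}
g\to [e^-e^+]\to \phi .
\end{equation}
Srivastava, Widom and Pizzella\cite{SWP} expressed the total cross section
through the shear viscosity of the antenna. They derived a sum rule for
the difference $\Delta\bar\mu$ between the instantaneous shear modulus and
the static modulus $\bar\mu$. Identifying $\Delta\bar\mu$ with the loop,
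they obtained an enhancement factor
${\cal E}=(1+\Delta\bar\mu/\bar\mu)^2\approx 7\times 10^3$ for Aluminum.
The proposal was pursued in Ref.\cite{Sequel}.

Branchina, Gasparini and Rissone\cite{BGR} found a negligible electronic
effect at lowest order in a model of free electrons coupled to phonons.
Cetoli and Pethick\cite{CP}, who developed a general response formalism,
noted that this model does not explicitly contain the long range Coulomb
force. The strongest model independent restriction known to us is the
inertia sum rule
\begin{equation}
\int_0^\infty \sigma(\omega)\frac{d\omega}{\omega^2}
=\frac{2\pi^2GI}{c^3},
\label{TRK}
\end{equation}
where $I$ is the moment of inertia about the direction of the wave.
Mohsenvand\cite{Moh} has recently established it in a form valid even for
relativistic matter. In elasticity theory the $n^{th}$ mode of a thin bar
($n$ odd) carries the fraction $96/(\pi n)^4$ of the sum, so
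Eq.(\ref{TRK}) gives ${\cal E}\le 1.015\,n^4$ for that mode. This already
excludes the proposed factor for the fundamental. However, a sum over all
frequencies does not prevent the electrons from moving strength between
resonances, and it says little about a weak resonance.

Here we bound the resonances one at a time, for the Coulomb Hamiltonian
used in Ref.\cite{SWP}. Let the nuclei have charge $Ze$ and mass $M$, and
let $m$ be the electron mass. We show that
\begin{equation}
{\cal E}\le 1+\varepsilon ,\qquad \varepsilon=\frac{Zm}{M},
\label{headline}
\end{equation}
up to a remainder which is given explicitly in Eq.(\ref{main}). The result
holds for any shape and temperature, and for any mechanism of damping
contained in the Hamiltonian.

Several of the ingredients are old. The equivalence between a gravitational
force on the electrons of a metal and an electric field is due to Schiff
and Barnhill\cite{SB}. Energy weighted sum rules and their Schwarz
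inequalities are standard in nuclear physics\cite{BLM}, and static response
functions have been used to bound dark matter scattering rates\cite{CI}.
The contribution of electrons to vibrational masses is familiar from
expansions about the Born-Oppenheimer limit\cite{Inertia}. Rotational
averaging of neutral bodies is a device of Lieb, Lebowitz and
Thirring\cite{LL}. To our knowledge, the bounds on the electronic cross
section, on the polarizability and on the individual resonances are new.

In Sec.2 the cross section is written in terms of a positive bilinear form.
In Sec.3 the electronic part of the coupling is isolated and bounded by a
static polarizability. In Sec.4 that polarizability is bounded in turn.
The limit on the enhancement factor is derived in Sec.5, together with a
model which attains it. In Sec.6 we explain why $\Delta\bar\mu$ cannot be
added to the graviton-phonon vertex. Numerical values for Aluminum are
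given in Sec.7, and the scope of the results is discussed in Sec.8.

\section{Tidal Coupling and Sum Rules}

The antenna consists of $N$ nuclei at positions ${\bf R}_a$ and $ZN$
electrons at positions ${\bf r}_i$. When both kinds are meant we write
${\bf x}_j$, $m_j$ and $e_j$ for the position, mass and charge. In Gaussian
units,
\begin{equation}
H=H_C+V,\qquad
H_C=\sum_j\frac{p_j^2}{2m_j}
+\sum_{j<l}\frac{e_je_l}{|{\bf x}_j-{\bf x}_l|}.
\label{H}
\end{equation}
The electrons are fermions. The nuclei are labelled, as is usual for a
solid. Wave functions obey Dirichlet conditions on an open set ${\cal D}$
of configurations, in which all particles lie inside a ball of radius $r_0$
about the origin. The potential $V$ is a bounded real function of the
positions. Both ${\cal D}$ and $V$ are symmetric in the electrons and are
otherwise arbitrary. They represent the suspension, any static fields, and
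any constraints which keep the atoms from exchanging places.

The spectrum $E_n$ of $H$ is discrete, and the eigenfunctions $\Psi_n$ may
be chosen real. Averages $\langle\ldots\rangle$ are taken with the weights
$p_n\propto e^{-E_n/k_BT}$, $T>0$. A damped acoustic resonance is a dense
cluster of transition frequencies $\omega_{kn}=(E_k-E_n)/\hbar$. Its decay
into electron-hole pairs is thus contained in the exact eigenstates.

Let the wave travel along the $z$ axis with strain $u_{xx}=-u_{yy}=u(t)$,
so that $h_+=2u$. As in Ref.\cite{SWP}, we work to lowest order in $G$ and
in the mass quadrupole approximation. In the local inertial frame the
perturbation is
\begin{equation}
H^\prime=-\ddot u(t)\,Q,\qquad Q=\sum_jm_jq({\bf x}_j),\qquad
q({\bf r})=\frac{x^2-y^2}{2}.
\label{Q}
\end{equation}

Let $A$ and $A^\prime$ be real Lipschitz functions of the positions,
symmetric in the electrons. For a set $B$ of positive frequencies, define
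\begin{equation}
(A,A^\prime)_B=\frac{2}{\hbar}\sum_{n,k:\ \omega_{kn}\in B}
(p_n-p_k)\,\omega_{kn}A_{kn}A^\prime_{kn}.
\label{form}
\end{equation}
We omit the subscript when $B=(0,\infty)$. Since $p_n>p_k$ in every term,
the form is positive semidefinite. Therefore
\begin{equation}
(A,A^\prime)_B^2\le (A,A)_B\,(A^\prime,A^\prime)_B,\qquad
(A,A)_B\le (A,A).
\label{schwarz}
\end{equation}
An integration by parts using $H\Psi_n=E_n\Psi_n$ gives
\begin{equation}
\sum_k(E_k-E_n)A_{kn}^2=\langle A\Psi_n|H-E_n|A\Psi_n\rangle
=\sum_j\frac{\hbar^2}{2m_j}\int|\nabla_jA|^2|\Psi_n|^2 .
\end{equation}
Multiply by $p_n$ and sum over $n$. The double sum converges absolutely
because $A$ is bounded and the mean energy is finite. Pairing the terms
$(n,k)$ and $(k,n)$, and then using bilinearity, one obtains
\begin{equation}
(A,A^\prime)=\sum_j\frac{1}{m_j}
\left\langle\nabla_jA\cdot\nabla_jA^\prime\right\rangle .
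\label{sumrule}
\end{equation}

First order perturbation theory in Eq.(\ref{Q}) gives the response
\begin{equation}
\delta\langle A\rangle(t)=\int_{-\infty}^tdt^\prime\,\ddot u(t^\prime)
\int_0^\infty\frac{\sin\omega(t-t^\prime)}{\omega}\,(A,Q)_{d\omega}.
\label{response}
\end{equation}
With $\hat u(\omega)=\int u(t)e^{i\omega t}dt$, the work done by a pulse is
\begin{equation}
\Delta E=\frac{1}{2}\int_0^\infty\omega^4|\hat u(\omega)|^2\,
(Q,Q)_{d\omega}.
\label{work}
\end{equation}
The incident energy per unit area in the interval $d\omega$ is
$c^3\omega^2|\hat u|^2d\omega/(4\pi^2G)$. Hence
\begin{equation}
\sigma(\omega)\,d\omega=\frac{2\pi^2G}{c^3}\,\omega^2\,(Q,Q)_{d\omega}.
\label{sigma}
\end{equation}
Inserting eigenstates into the Kubo formula of Ref.\cite{SWP} gives
Eq.(\ref{sigma}) averaged over polarizations, so the two cross sections are
the same. Setting $A=A^\prime=Q$ in Eq.(\ref{sumrule}) reproduces
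Eq.(\ref{TRK}), with $I=\sum_jm_j\langle x_j^2+y_j^2\rangle$.

\section{The Electronic Part of the Cross Section}

For a smooth function $\psi({\bf r})$, consider the moment of the total
electric charge
\begin{equation}
C[\psi]=e\Big\{Z\sum_a\psi({\bf R}_a)-\sum_i\psi({\bf r}_i)\Big\}.
\label{C}
\end{equation}
We write $C=C[q]$ for the electric quadrupole moment, and
$M_A=(1+\varepsilon)M$ for the atomic mass. All electrons, whether in the
cores or in the conduction band, have the same ratio of charge to mass.
This gives the operator identity
\begin{equation}
Q=Q_A-\frac{m}{e}\,C,\qquad Q_A=M_A\sum_aq({\bf R}_a).
\label{split}
\end{equation}
The term $Q_A$ is the conventional coupling, in which the tidal force acts
on point atoms. The remaining term is the coupling to the equivalent
electric field of Schiff and Barnhill. Let $\sigma_A$ and $\sigma_e$ denote
the cross sections obtained from Eq.(\ref{sigma}) when $Q$ is replaced by
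$Q_A$ and by $(m/e)C$, respectively. Both are computed with the exact
eigenstates of $H$.

The isothermal polarizability $\alpha[\psi]$ is the derivative of
$\langle C[\psi]\rangle$ with respect to $\lambda$ at $\lambda=0$, when
$-\lambda C[\psi]$ is added to $H$. Thermodynamic perturbation theory gives
\begin{equation}
\alpha[\psi]=\sum_{n,k}\frac{p_n-p_k}{E_k-E_n}
\Big(C[\psi]-\langle C[\psi]\rangle\Big)_{kn}^2 ,
\label{alpha}
\end{equation}
where the quotient means $p_n/k_BT$ if $E_k=E_n$. All terms are
non-negative, and those with $E_k\ne E_n$ add up to
$\int\omega^{-2}(C[\psi],C[\psi])_{d\omega}$. In particular,
\begin{equation}
(C[\psi],C[\psi])_B\le\omega_c^2\,\alpha[\psi]
\qquad{\rm if}\quad B\subset(0,\omega_c].
\label{low}
\end{equation}
For $\alpha=\alpha[q]$ the same observation yields
\begin{equation}
\int_0^\infty\sigma_e(\omega)\frac{d\omega}{\omega^4}
\le\frac{2\pi^2}{c^3}\left(\frac{Gm^2}{e^2}\right)\alpha .
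\label{esum}
\end{equation}

The two terms in Eq.(\ref{split}) can interfere. The interference is
controlled by the triangle inequality for the positive form in
Eq.(\ref{work}). If $\Delta E_A$ is the energy which a pulse would deposit
through $Q_A$ alone, then
\begin{equation}
\left|\sqrt{\Delta E}-\sqrt{\Delta E_A}\right|
\le\frac{m}{e}\sqrt{\frac{\alpha}{2}}\ \sup_{\omega>0}\,
\omega^3|\hat u(\omega)| .
\label{pulse}
\end{equation}
Thus {\em a single electrostatic constant limits the difference between the
exact and the conventional coupling, for every wave form and to all orders
in the Coulomb interaction.}

\section{Screening and the Stability of Matter}

In macroscopic electrostatics the largest $\alpha$ of a body inside our
ball is that of a conducting sphere. The applied potential $-\lambda q$
induces on it the surface charge density $5\lambda q/(4\pi r_0)$, so that
\begin{equation}
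\alpha_{sphere}=r_0^5/3 .
\label{sphere}
\end{equation}
Since the validity of macroscopic theory is the point at issue, we now
derive a weaker bound directly from Eq.(\ref{H}).

Let $E_0(N)$ be the infimum of the spectrum of $H_C$ for $N$ nuclei and
$ZN$ electrons in all of space. The stability of matter
theorem\cite{Stability} states that, for fermionic electrons and fixed $Z$,
\begin{equation}
e_0=\inf_N\frac{E_0(N)}{N}>-\infty .
\end{equation}
For any state of the antenna with finite energy, define the excess energy
\begin{equation}
E_x=\langle H_C\rangle-Ne_0\ge 0 .
\end{equation}
It measures heat, surface energy and the like. The large binding energy of
the atomic cores cancels out of it. Two copies of an antenna with a
quadrupole moment can be arranged to attract each other, and they cannot
release more energy than $2E_x$. We use this fact to bound
$\langle C\rangle$.

Let $\rho_c$ be the mean charge density. For a unit vector ${\bf n}$ put
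\begin{equation}
\Theta({\bf n})=\int\rho_c({\bf r})\,r^2P_2({\bf n}\cdot\hat{\bf r})\,
d^3{\bf r},
\end{equation}
where $P_2$ is the Legendre polynomial. Since
$\Theta(\hat{\bf x})-\Theta(\hat{\bf y})=3\langle C\rangle$, we can choose
${\bf n}$ with $|\Theta({\bf n})|\ge\frac{3}{2}|\langle C\rangle|$.

Apply to the state a random rotation $O$ with probability density
$1+2P_2(\hat{\bf z}\cdot O{\bf n})$ relative to the normalized Haar
measure. This density is non-negative because $P_2\ge-1/2$. The mixture has
the same $\langle H_C\rangle$, lies in the same ball, and has a charge
density symmetric about the $z$ axis. By the orthogonality of the rotation
matrices, its multipole moments vanish unless $l=0$ or $l=2$. The $l=0$
moment vanishes by neutrality. The addition theorem gives the remaining
moment as
\begin{equation}
\Theta=\frac{2}{5}\,\Theta({\bf n}),\qquad
|\Theta|\ge\frac{3}{5}\,|\langle C\rangle| .
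\end{equation}
Outside the ball, the mean potential is therefore exactly
$\Phi=\Theta P_2(\cos\vartheta)/r^3$.

Place an independent copy of this mixture with its center at $(0,0,2r_0)$
and its axis along $x$. The open balls are disjoint, so antisymmetrization
of the electrons produces no exchange terms. The mean interaction is the
Coulomb energy of the two mean charge densities. The second copy has only a
quadrupole moment, so this energy is
\begin{equation}
\frac{\Theta}{2}\,\frac{\partial^2\Phi}{\partial x^2}(0,0,2r_0)
=-\frac{3\Theta^2}{(2r_0)^5}.
\end{equation}
The variational principle for $2N$ atoms now requires
$2\langle H_C\rangle-3\Theta^2/(2r_0)^5\ge 2Ne_0$. It follows that
\begin{equation}
\langle C\rangle^2\le\frac{1600}{27}\,r_0^5E_x\le 60\,r_0^5E_x .
\label{Cbound}
\end{equation}

Now place the antenna in a weak stray potential $-\lambda q({\bf r})$, with
$|\lambda|\le\Lambda$. This adds $-\lambda C$ to $V$, so all previous
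formulae apply for each $\lambda$. The polarizability is
$\alpha(\lambda)=d\langle C\rangle_\lambda/d\lambda\ge 0$. Let $E_x$ be the
larger of the excess energies at $\lambda=\pm\Lambda$. Then
\begin{equation}
\int_{-\Lambda}^{\Lambda}\alpha(\lambda)\,d\lambda
=\langle C\rangle_\Lambda-\langle C\rangle_{-\Lambda}
\le 2\sqrt{60\,r_0^5E_x}.
\end{equation}
Markov's inequality gives the bound we need. {\em For any $0<p<1$, and for
all $\lambda$ in $[-\Lambda,\Lambda]$ outside a set of relative measure at
most $p$,}
\begin{equation}
\alpha(\lambda)\le\frac{\sqrt{60\,r_0^5E_x}}{p\Lambda}.
\label{abound}
\end{equation}
The exceptional set allows for a body tuned to an electrical instability.
It does not depend on the resonance or the wave form being considered.

\section{Enhancement Factor for a Single Resonance}

It remains to compare the exact cross section with the formula of
elasticity theory. Choose any band $B\subset(0,\omega_c]$, for example one
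which contains a single resonance, and put
\begin{equation}
f=(Q,Q)_B=\frac{c^3}{2\pi^2G}\int_B\sigma(\omega)\frac{d\omega}{\omega^2},
\qquad {\bf w}_a=({\bf R}_a,Q)_B .
\label{fw}
\end{equation}
By Eq.(\ref{response}), an impulse $\ddot u=\delta(t)$ gives nucleus $a$
the mean velocity $\int\cos\omega t\,({\bf R}_a,Q)_{d\omega}$. Thus
$w=({\bf w}_1,\ldots,{\bf w}_N)$ is the initial velocity pattern of the
part of the motion which lies in $B$. For an isolated resonance it is the
mode shape. We take $w\ne 0$, and write
$v\cdot w=\sum_a{\bf v}_a\cdot{\bf w}_a$ and $|w|^2=w\cdot w$.

Let ${\bf g}_a=\nabla q(\langle{\bf R}_a\rangle)$. The conventional theory
assigns to a normal mode of shape $w$ the mass $M_A|w|^2$ and the driving
force $\ddot u\,M_A\,g\cdot w$. Its strength is then
\begin{equation}
f_0=M_A\frac{(g\cdot w)^2}{|w|^2}.
\label{f0}
\end{equation}
For a thin bar of mass ${\cal M}$ and length $L$ along the $x$ axis,
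Eq.(\ref{f0}) gives $f_0=8{\cal M}L^2/(\pi n)^4$. With the bar sound speed
$v_b$ this is the familiar
$\int\sigma\,d\omega/2\pi=8G{\cal M}v_b^2/(\pi c^3n^2)$\cite{Maggiore}.
When $f_0>0$ the enhancement factor is
\begin{equation}
{\cal E}=f/f_0 .
\end{equation}
We shall also need the mean square displacement of the nuclei,
\begin{equation}
\xi^2=\frac{1}{N}\sum_a
\left\langle|{\bf R}_a-\langle{\bf R}_a\rangle|^2\right\rangle .
\end{equation}

For any pattern $v$, introduce the collective coordinate
$X_v=M\sum_a{\bf v}_a\cdot{\bf R}_a$. Eqs.(\ref{sumrule}) and (\ref{fw})
give
\begin{equation}
(X_v,X_v)=M|v|^2,\qquad (X_v,Q)_B=M\,v\cdot w .
\label{X}
\end{equation}
Let $\psi$ be any smooth function, and set
\begin{equation}
h=q+\varepsilon\psi,\qquad {\bf b}_a=\langle\nabla h({\bf R}_a)\rangle .
\end{equation}
Eq.(\ref{split}) is the case $\psi=q$ of the identity
\begin{eqnarray}
Q&=&X_b+Y+S-\frac{m}{e}\,C[\psi], \label{split2}\\
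Y&=&M\sum_a\left\{h({\bf R}_a)-{\bf b}_a\cdot{\bf R}_a\right\},\qquad
S\ =\ m\sum_i\left\{q({\bf r}_i)-\psi({\bf r}_i)\right\}. \nonumber
\end{eqnarray}
The three functions $X_v$, $Y$ and $S$ are mutually orthogonal in the form
(\ref{sumrule}). Indeed, $S$ depends only on the electrons and the other
two only on the nuclei, while $X_v$ has constant gradients and $Y$ has
gradients of mean zero. If $\kappa$ is the Lipschitz constant of $\nabla h$
in the ball, then
\begin{equation}
(Y,Y)=M\sum_a\left\langle|\nabla h({\bf R}_a)-{\bf b}_a|^2\right\rangle
\le NM\kappa^2\xi^2 .
\label{Y}
\end{equation}
Here we used the fact that replacing the mean ${\bf b}_a$ by
$\nabla h(\langle{\bf R}_a\rangle)$ can only increase the mean square.

Choose $v=(b\cdot w)w/|w|^2$. By Eq.(\ref{X}), $(X_b,Q)_B=(X_v,Q)_B$, so
the components of $b$ orthogonal to the mode shape drop out. Therefore
\begin{equation}
f=(X_v+Y+S,Q)_B-\frac{m}{e}\,(C[\psi],Q)_B .
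\end{equation}
Apply Eq.(\ref{schwarz}) to both terms. In the first use the orthogonality
just noted, and in the second use Eq.(\ref{low}). After division by
$\sqrt f$ one has, for every smooth $\psi$,
\begin{eqnarray}
\sqrt f&\le&\left\{M\frac{(b\cdot w)^2}{|w|^2}
+m\sum_i\left\langle|\nabla(q-\psi)({\bf r}_i)|^2\right\rangle
+NM\kappa^2\xi^2\right\}^{1/2}\nonumber\\
&&+\ \frac{m}{e}\,\omega_c\sqrt{\alpha[\psi]}.
\label{master}
\end{eqnarray}
Three choices of $\psi$ are of interest.

(i) For $\psi=0$ one has $b=g$ and $\kappa=1$, and no polarizability
appears. With the electronic moment of inertia
$I_e=m\sum_i\langle x_i^2+y_i^2\rangle$,
\begin{equation}
f\le\frac{f_0}{1+\varepsilon}+I_e+NM\xi^2 .
\label{bare}
\end{equation}
In a macroscopically neutral body $I_e=\varepsilon I/(1+\varepsilon)$. The
excess $f-f_0\le I-f_0$ allowed by Eq.(\ref{TRK}) is thereby reduced by the
factor $\varepsilon/(1+\varepsilon)$, apart from the small term in $\xi$.

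(ii) For $\psi=q$ one has $S=0$, $b=(1+\varepsilon)g$ and
$\kappa=1+\varepsilon$. In this case the argument gives an estimate from
both sides. Eqs.(\ref{schwarz}), (\ref{low}), (\ref{X}), (\ref{split2}) and
(\ref{Y}) imply
\begin{equation}
|f-M_A\,g\cdot w|\le\delta\sqrt f,\qquad
\delta=(1+\varepsilon)\sqrt{NM}\,\xi+\frac{m}{e}\,\omega_c\sqrt\alpha .
\label{delta}
\end{equation}
Define $\theta=M|w|^2/f$. This is the initial kinetic energy of the nuclei
in the pattern $w$, divided by the energy $f/2$ which the impulse deposits
in the band. Since $M|w|^2=(X_w,Q)_B\le\sqrt{M|w|^2f}$, we have
$\theta\le 1$. By Eq.(\ref{f0}),
$M_A|g\cdot w|=\sqrt{(1+\varepsilon)\theta ff_0}$. Dividing
Eq.(\ref{delta}) by $\sqrt{ff_0}$, we arrive at our main result. {\em For
every antenna described by Eq.(\ref{H}), at every temperature, and for
every band below $\omega_c$ with $f_0>0$,}
\begin{equation}
\left|\sqrt{\cal E}-\sqrt{(1+\varepsilon)\theta}\right|
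\le\frac{\delta}{\sqrt{f_0}},\qquad 0<\theta\le 1,
\label{twosided}
\end{equation}
{\em and consequently}
\begin{equation}
{\cal E}\le\left(\sqrt{1+\frac{Zm}{M}}+\frac{\delta}{\sqrt{f_0}}\right)^2 .
\label{main}
\end{equation}

(iii) The third choice shows where the constant $1+\varepsilon$ comes from.
This paragraph is a continuum calculation, and the preceding inequalities
do not depend on it. Regard $w$ as a field ${\bf w}({\bf r})$ in a uniform
neutral body. Let $\nabla\varphi$ be its orthogonal projection onto the
gradient fields, and let
\begin{equation}
\ell=\frac{\int|\nabla\varphi|^2d^3{\bf r}}{\int|{\bf w}|^2d^3{\bf r}}
\le 1
\end{equation}
be its irrotational fraction. Take $\psi=q-t\varphi$, and put
$\gamma=g\cdot w/|w|^2$. The first two terms in the braces of
Eq.(\ref{master}) become
\begin{equation}
M|w|^2\left\{[(1+\varepsilon)\gamma-\varepsilon\ell t]^2
+\varepsilon\ell t^2\right\}.
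\end{equation}
The minimum is at $t=(1+\varepsilon)\gamma/(1+\varepsilon\ell)$. When the
terms in $\xi$ and $\alpha[\psi]$ are negligible, it gives
\begin{equation}
{\cal E}\le\frac{1+\varepsilon}{1+\varepsilon\ell}.
\label{shape}
\end{equation}

Equality holds, for every mode shape, in a model where the electrons form a
frictionless irrotational fluid which keeps an elastic lattice locally
neutral. Neutrality in the bulk and at the surface makes the electronic
displacement equal to $\nabla\varphi$. The mass of the mode is then
$M|w|^2(1+\varepsilon\ell)$. The driving force remains
$\ddot u\,M_A\,g\cdot w$, because the tidal field is itself a gradient. The
ratio of the strength to Eq.(\ref{f0}) is the right hand side of
Eq.(\ref{shape}), which tends to $1+\varepsilon$ as $\ell\to 0$. In this
model the electrons enhance the cross section by staying out of the
rotational part of the motion, which makes the mode slightly lighter.

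\section{The Graviton-Phonon Vertex}

The conflict with Ref.\cite{SWP} can be traced to one step. The exact
response of the nuclear positions to forces applied to the nuclei is the
$3N\times 3N$ matrix
\begin{equation}
\chi_{ab}(\zeta)=\int_0^\infty
\frac{({\bf R}_a,{\bf R}_b)_{d\omega}}{\omega^2-\zeta^2},
\qquad {\rm Im}\,\zeta>0 .
\end{equation}
It is invertible, since ${\rm Im}[\zeta/(\omega^2-\zeta^2)]>0$ and the
total spectral weight is ${\bf 1}/M$. Define the dynamical stiffness $K$ by
\begin{equation}
\chi(\zeta)^{-1}=K(\zeta)-M_A\zeta^2 .
\end{equation}
All electronic loops are contained in $K$, which determines the frequencies
and the damping measured in a purely mechanical experiment.

Apart from the two terms bounded by $\delta$, the coupling in case (ii)
above is $-\ddot u\,(1+\varepsilon)X_g$. For $u\propto e^{-i\zeta t}$ it
produces the displacement $d$ given by
$(K-M_A\zeta^2)d=-M_A\zeta^2gu$. In the transverse traceless coordinates of
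Ref.\cite{SWP} the displacement is $s=d-gu$, and so
\begin{equation}
\left\{K(\zeta)-M_A\zeta^2\right\}s=-K(\zeta)\,g\,u .
\label{ward}
\end{equation}
The vertex on the right contains the same stiffness as the inverse phonon
propagator on the left. This is an analog, for a uniform strain, of the
translational and rotational sum rules of lattice dynamics\cite{Inertia}.
For an isotropic elastic solid the right hand side is Dyson's coupling
through the shear modulus\cite{Dyson}. The modulus $\bar\mu$ obtained from
the measured speed of sound therefore already includes the electronic loop
at acoustic frequencies, and no further loop may be added to it.

The sum rule for $\Delta\bar\mu$ is not in question. It is an integral over
all frequencies, including those at which core electrons are excited.
Eq.(\ref{main}) shows that its weight is not added to the acoustic
resonances. The corresponding division of the weight for a viscoelastic
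continuum is described in Ref.\cite{Moh}.

\section{Aluminum Antennae}

For Aluminum $Z=13$ and $\varepsilon=2.644\times 10^{-4}$. Consider a bar
with $L=300$ cm, a radius of $30$ cm and
${\cal M}=2.29\times 10^6$ g, so that $N=5.1\times 10^{28}$. It fits in a
ball of radius $r_0=160$ cm. The remainder $\delta$ requires two material
inputs, for which we take generous values. The first is
$\xi\le 10^{-8}$ cm, about five times the thermal displacement at room
temperature. The second is $E_x\le 2.8\times 10^{17}$ erg, or $3.4$ eV per
atom, which is the energy needed to evaporate the bar.

Allow stray fields up to $\Lambda r_0=3$ V/cm and take $p=0.01$.
Eq.(\ref{abound}) gives $\alpha\le 2.2\times 10^{21}\ {\rm cm}^5$. In cgs
units Eq.(\ref{delta}) then reads
\begin{equation}
\delta\le 1.6\times 10^{-5}+9\times 10^{-8}\,\omega_c .
\label{dnum}
\end{equation}
Take any resonance below $10$ kHz whose conventional strength is at least
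$10^{-6}{\cal M}L^2/12$. Then $\delta\le 5.7\times 10^{-3}$ and
$\sqrt{f_0}\ge 131$. Whatever the mode shape, Eq.(\ref{main}) yields
\begin{equation}
{\cal E}<1.0004\qquad({\rm Aluminum})
\end{equation}
for at least $99\%$ of the values of the stray field.

To compare with Eq.(\ref{TRK}) we use the thin bar idealization, with
$I={\cal M}L^2/12$ and $\sqrt{f_0}=1.30\times 10^5/n^2$. The resonances lie
at $\omega=5.3\times 10^3\,n\ {\rm s}^{-1}$, and we take
$\omega_c=6\times 10^3\,n\ {\rm s}^{-1}$. Then
$\delta/\sqrt{f_0}\le 4.3\times 10^{-9}n^3$, and the upper bounds on
${\cal E}-1$ are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
$n$ & Inertia sum rule, Eq.(\ref{TRK}) & Eq.(\ref{bare}) &
Eq.(\ref{main})\\
\hline
1 & $1.5\times 10^{-2}$ & $3.9\times 10^{-6}$ & $2.7\times 10^{-4}$\\
3 & $82$ & $2.2\times 10^{-2}$ & $2.7\times 10^{-4}$\\
5 & $640$ & $0.17$ & $2.7\times 10^{-4}$\\
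\hline
\end{tabular}
\end{center}
The column from Eq.(\ref{bare}) involves neither $E_x$ nor an exceptional
set of stray fields.

For the fundamental mode, the triangle inequality and Eq.(\ref{low}) also
show that the strengths computed from $\sigma$ and from $\sigma_A$ differ
by less than $10^{-8}f_0$. If the macroscopic value in Eq.(\ref{sphere}) is
accepted as a bound on $\alpha$, the difference is less than
$4\times 10^{-14}f_0$.

\section{Conclusions}

For electrons and nuclei with Coulomb forces, the conventional formula
limits the strength of each resonance of a gravitational wave antenna, to
within the factor $1+Zm/M$ and an explicit remainder. The electrons supply
the stiffness of the metal and much of its damping. Once the frequency and
shape of a mode are given, however, they can raise its integrated cross
section only through their mass. For Aluminum the factor
$7\times 10^3$ of Ref.\cite{SWP} must be replaced by an upper limit of
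about $1.0003$. The signals reported at the time of SN1987A were estimated
there to require about a thousand solar masses of radiation with the
conventional cross section. Electronic effects in the bar do not lower that
estimate.

The derivation assumes thermal equilibrium, linear response, the quadrupole
approximation and the non-relativistic Hamiltonian of Eq.(\ref{H}). It does
not cover driven media, or detectors which convert gravitons into photons
in a magnetic field. Relativistic corrections are expected at the level of
the electronic binding energy divided by the rest energy, about
$3\times 10^{-7}$ for Aluminum, but we have not bounded them. It would be
of interest to extend Eq.(\ref{abound}) to general $\psi$, which would
control the remainder in Eq.(\ref{shape}) from first principles, and to
treat antennae larger than the gravitational wavelength.

\end{document}
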